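\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cost}{\operatorname{cost}}
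\newcommand{\ucost}{\operatorname{cost}^{+}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Star}{\operatorname{star}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vspan}{\operatorname{span}}
\newcommand{\angbra}[1]{\langle #1\rangle}
\newcommand{\exEnd}{\hfill$\diamondsuit$}

\title{A Hodge index theorem for families of tropical schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the elimination axiom of tropical ideals forces Hodge-theoretic inequalities. Let $\Sigma$ be a locally irreducible balanced fan of any dimension. We prove that, if the product of $\Sigma$ with a tropical line is the variety of a tropical ideal, then $\Sigma$ satisfies the Hodge index theorem and the Alexandrov--Fenchel inequalities. The hypothesis concerns only the underlying set of the variety. No assumption is made on multiplicities, on the Hilbert function, or on representability of the matroids. The line may be replaced by any pure fan that is not a union of linear spaces, and the product by any family of tropical curves that has an end with no opposite end. The proof extracts arbitrarily large circuits from the generic fiber and uses them to recover dimensions of intersections of many subspaces, which a matroid does not record. Whether the inequalities hold when no such family exists is left open.
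\end{abstract}

\maketitle

\section{Introduction}

Tropical scheme theory asks how much of algebraic geometry can be done without subtraction. The equations of a tropical scheme are the bend relations of \cite{GG16}, and the systems of equations with a good Hilbert function are the \emph{tropical ideals} of \cite{MR18}. A tropical ideal remembers which sets of monomials are dependent, but there need not be any vector space in which the dependencies take place.

Friedenberg and Mincheva \cite{FM26} recently described the reduced part of this theory. For a tropicalized ideal on a torus, the quotient by the radical of the bend congruence is the semiring of convex piecewise affine functions on the variety. The reduced coordinate semiring is thus determined by a polyhedral set, and one would like to know what the presence of a scheme structure says about that set and its convex functions. This is the realizability problem of Draisma and Rinc\'on \cite[Question 1.1]{DR21}.

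The main general answer so far is that the top-dimensional part of the variety is balanced \cite{MR22}. Balancing is what one needs in order to define intersection numbers of convex piecewise linear functions. On the tropicalization of an irreducible algebraic variety these numbers also obey the Hodge index theorem. This is a real restriction: Babaee and Huh \cite{BH17} found a locally irreducible balanced surface that violates it. The classical proofs use sheaf cohomology, general hyperplane sections, or products of sections, and none of these is available for a tropical ideal. In this paper we prove the Hodge index theorem from the matroid axioms, for every locally irreducible fan over which there is a single suitable family of tropical schemes.

\subsection{Results}

By a \emph{tropical fan} we mean a pure rational fan with positive rational weights satisfying the balancing condition. It is \emph{irreducible} if its balanced real weightings are all proportional, and \emph{locally irreducible} if its star at every point, including the origin, is irreducible. For rational polytopes $P_1,\ldots,P_d$ and a tropical fan $\Sigma$ of dimension $d\geq2$, write $P_1\cdots P_d$ for the intersection number on $\Sigma$ of their support functions. If $\Sigma$ is \emph{Lorentzian} in the sense of \cite{Ros23}, then
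\begin{equation}\label{eq:AF}
(P_1P_2P_3\cdots P_d)^2\;\geq\;(P_1P_1P_3\cdots P_d)\,(P_2P_2P_3\cdots P_d),
\end{equation}
and the same is true on all stars of $\Sigma$. For $d=2$, being Lorentzian is the statement of the Hodge index theorem: the intersection form has exactly one positive eigenvalue.

\begin{theorem}\label{thm:product}
Let $\Sigma$ be a locally irreducible tropical fan and let $F$ be a pure rational fan whose support is not a union of linear subspaces. If the set $|\Sigma|\times|F|$ is the variety of a tropical ideal, then $\Sigma$ is Lorentzian.
\end{theorem}

For example, $F$ can be the tropical line in $\R^2$. Theorem~\ref{thm:product} follows from a statement about families of curves. Let $\Sigma$ be a tropical fan in $\R^n$, let $\pi:\R^n\times\R^q\to\R^n$ be the projection, and let $V\subseteq\R^n\times\R^q$ be the support of a fan, with $\pi(V)\subseteq|\Sigma|$. We call a primitive vector $w\in\Z^q$ an \emph{end of $V$ over $\Sigma$} if $(0,w)$ lies in a cone $\theta$ of $V$ with $\dim\pi(\theta)=\dim\Sigma$. When the general fibers of $V\to|\Sigma|$ are curves, the ends are the directions of their unbounded edges.

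\begin{theorem}\label{thm:family}
Let $\Sigma$ be a locally irreducible tropical fan of dimension $d\geq2$ in $\R^n$. Let $V\subseteq\R^n\times\R^q$ be the support of a fan of dimension $d+1$ with $\pi(V)\subseteq|\Sigma|$, and suppose that $V$ has an end $w$ over $\Sigma$ such that $-w$ is not an end. If $V$ is the variety of a tropical ideal, then $\Sigma$ is Lorentzian.
\end{theorem}

Every star of the variety of a tropical ideal is again such a variety. So both theorems apply locally to varieties that are not fans. They also constrain any theory of tropical schemes that is built on tropical ideals and has products.

\begin{coro}\label{coro:square}
If $\Sigma$ is a locally irreducible tropical fan and $|\Sigma|\times|\Sigma|$ is the variety of a tropical ideal, then $\Sigma$ is Lorentzian. In particular, in any class of varieties of tropical ideals that is closed under products, all locally irreducible fans satisfy \eqref{eq:AF}.
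\end{coro}

In Example~\ref{ex:BH} we obtain a balanced threefold in $\R^6$ that is not the variety of a tropical ideal for any choice of weights.

We do \emph{not} prove that $\Sigma$ is Lorentzian whenever $|\Sigma|$ itself is the variety of a tropical ideal. Our argument uses the family in an essential way; see Remark~\ref{rmk:limits}.

The proof reduces to the case of a surface, where it has four steps. In Section~\ref{sec:ranks} we express the rank of the monomials in a large polytope as an intersection number. In Section~\ref{sec:circuits} we show that the generic fiber of the family has arbitrarily large circuits. In Section~\ref{sec:sweep} we use these circuits to prove a system of linear inequalities among intersection numbers, which we call the sweeping inequality. In Section~\ref{sec:hodge} we deduce the Hodge index theorem from it.

\subsection{Context in the literature}

The closest earlier result is that of Draisma and Rinc\'on \cite{DR21}. They show that the product of the Bergman fan of the V\'amos matroid with that of $U_{2,3}$, with all weights equal to one, is not the variety of a tropical ideal. The weights determine the Hilbert function, which produces in degree two a tensor product of matroids that Las Vergnas \cite{LV81} had shown not to exist. The idea of testing a variety by multiplying it with a line comes from their paper. In our setting the Hilbert function is unknown, so the argument cannot take place in a fixed degree.

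That a tensor product with $U_{2,3}$ lets a matroid imitate the intersection of two subspaces is an idea developed in \cite{BGILMS24} and \cite{BGILPS25}. Section~\ref{sec:sweep} uses an asymptotic version of it with larger circuits. For recent work on the related problem of symmetric powers see \cite{JT26}.

Hodge index theorems are known for Bergman fans \cite{AHK18}, and they pass from two-dimensional stars to more general spaces \cite{Car15}, \cite{BL23}, \cite{Ros23}. In those results the local structure is either explicit or assumed to have the correct signature. Here the signature of the two-dimensional stars is derived from the existence of equations, and the passage to higher dimensions is quoted from \cite{Ros23}.

\section{Preliminaries}

\subsection{Tropical ideals}

Let $S$ be the max-plus semifield $\T$ or the boolean semifield $\B$. An ideal $I$ of the Laurent polynomial semiring $S[\Z^n]$ is a \emph{tropical ideal} if, for each finite $A\subseteq\Z^n$, the elements of $I$ supported in $A$ are the vectors of a valuated matroid. We let $r_I(A)$ be the rank of the underlying matroid. Thus $r_I(A)$ is the largest size of a subset of $A$ that contains the support of no nonzero element of $I$, and the supports of elements of $I$ are the finite unions of circuits. The variety $V(I)\subseteq\R^n$ is the set of points at which every nonzero element of $I$ attains its maximum at least twice.

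For a bounded set $X\subseteq\R^n$ we abbreviate $r_I(X\cap\Z^n)$ to $r_I(X)$, and we do the same for other rank functions. We let $\Delta$ be the convex hull of the origin and the standard basis vectors.

\begin{theorem}[{\cite[Theorem 5.11]{MR18} and \cite[Theorems 1.2, 4.3, 4.7 and Corollary 2.11]{MR22}}]\label{thm:MR}
Let $I\subseteq S[\Z^n]$ be a tropical ideal.
\begin{enumerate}
\item $V(I)$ is the support of a finite polyhedral complex with rational slopes. For large $k$, $r_I(k\Delta)$ is a polynomial in $k$ of degree $\dim V(I)$, and it is zero if $V(I)$ is empty.
\item For $w\in\R^n$, the initial forms of the elements of $I$ make up a tropical ideal $\init_w(I)\subseteq\B[\Z^n]$, whose variety is $\Star_wV(I)$.
\item If $\Lambda\subseteq\Z^n$ is a saturated sublattice, then the variety of the tropical ideal $I\cap S[\Lambda]$ is the image of $V(I)$ in $\R^n/\Lambda^\perp$.
\item The top-dimensional cells of $V(I)$ carry positive weights that are balanced.
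\end{enumerate}
\end{theorem}

By (2) and (3), the image of any star of $V(I)$ in the quotient by a rational subspace is the variety of a tropical ideal over $\B$.

\subsection{Polymatroids}

\begin{definition}
An \emph{invariant polymatroid} on $\Z^n$ is a function $\rho$ from the finite subsets of $\Z^n$ to $\N=\Z_{\geq0}$ that is monotone, submodular and invariant under translation, with $\rho(\emptyset)=0$.
\end{definition}

For $A$ finite and $W$ arbitrary, let $\rho(A\mid W)$ be the minimum of $\rho(A\cup W_0)-\rho(W_0)$ over finite $W_0\subseteq W$. This can only decrease as $W$ grows, and it satisfies the chain rule
$$\rho(A\cup A'\mid W)=\rho(A\mid W)+\rho(A'\mid A\cup W).$$
Setting $\cl(W)=\{u:\rho(u\mid W)=0\}$ defines a closure operator. The \emph{variety} of $\rho$ is the cone
$$V(\rho)=\big\{w\in\R^n\;:\;0\notin\cl(\{u\in\Z^n:\angbra{w,u}<0\})\big\}.$$
If $I$ is a tropical ideal over $\B$, then $r_I$ is an invariant polymatroid and $V(r_I)=V(I)$.

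The next lemma is a variant of results of Khovanskii \cite{Kho92}, Nathanson and Ruzsa \cite{NR02}, and Fornasiero and Kaplan \cite{FK22}. We write $A^{(t)}$ for the $t$-fold sumset of $A$.

\begin{lemma}\label{lem:poly}
Let $\rho$ be an invariant polymatroid and let $X,A_1,\ldots,A_s$ be finite nonempty sets. Then $\rho(X+A_1^{(t_1)}+\cdots+A_s^{(t_s)})$ agrees with a polynomial in $t_1,\ldots,t_s$ when all $t_i$ are large.
\end{lemma}
\begin{proof}
Give $\N^{A_1\sqcup\cdots\sqcup A_s}$ its $\N^s$-grading and a lexicographic order, and put $[\alpha]=\sum_a\alpha_aa\in\Z^n$. Let $m(\alpha)=\rho(X+[\alpha]\mid W_\alpha)$, where $W_\alpha$ is the union of the sets $X+[\alpha']$ over all $\alpha'<\alpha$ of the same multidegree. By the chain rule, the rank in question is the sum of $m(\alpha)$ over the $\alpha$ of multidegree $t$. By invariance, $m(\alpha+\alpha'')\leq m(\alpha)$ for all $\alpha''$. So $\{\alpha:m(\alpha)<j\}$ is a monomial ideal, and the rank is the sum over $1\leq j\leq\rho(X)$ of the multigraded Hilbert functions of the quotients by these ideals.
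\end{proof}

\subsection{Polyhedral geometry and intersection numbers}\label{sub:polyhedral}

All cones and polytopes are rational. A \emph{PL function} is a continuous function that is linear, with rational coefficients, on each cone of some fan. Scalars that multiply PL functions are taken to be rational. The convex PL functions on $\R^n$ are the support functions $h_P(w)=\max_{u\in P}\angbra{w,u}$ of polytopes. We let $\calP$ be the set of full-dimensional polytopes.

For a simplicial fan we identify each ray with its primitive generator $v$. We let $\St(v)$ be the union of the cones containing $v$, and we let $e_v$ be the function that is linear on each cone, is $1$ at $v$, and is $0$ on the other rays.

Finitely many PL functions on $\R^n$ are always linear on the cones of one complete simplicial fan $\Phi$ that is \emph{projective}, meaning that it carries a strictly convex function. We may take the cones of $\Phi$ to be as narrow as we like. Given a fan $\Sigma$, we may also arrange that $|\Sigma|$ is a union of cones of $\Phi$ and, after a barycentric subdivision, that a cone of $\Phi$ lies in $|\Sigma|$ whenever its rays do.

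\begin{lemma}\label{lem:union}
If $P,Q$ are polytopes and $\min(h_P,h_Q)$ is convex, then $P\cup Q$ is convex.
\end{lemma}
\begin{proof}
Suppose $u\in\conv(P\cup Q)$ lies in neither $P$ nor $Q$. The open sets $\{w:\angbra{w,u}>h_P(w)\}$ and $\{w:\angbra{w,u}>h_Q(w)\}$ are then nonempty and disjoint. But their union is convex, hence connected.
\end{proof}

Now let $\Sigma$ be a two-dimensional tropical fan. If the rays $v,v'$ span a cone $\sigma$, let $c_{vv'}>0$ be the weight of $\sigma$ divided by the index of $\Z v+\Z v'$ in $\Z^n\cap\vspan\sigma$. Balancing says that $\sum_{v'}c_{vv'}v'=s_vv$ for some number $s_v$, where the sum runs over the neighbors of $v$. The \emph{intersection form} on the functions that are linear on the cones of $\Sigma$ is the symmetric bilinear form given by
\begin{equation}\label{eq:form}
g\cdot e_v=\sum_{v'}c_{vv'}\,g(v')-s_v\,g(v).
\end{equation}
It is unchanged by subdivision \cite{AR10}, so it is defined for all PL functions on $|\Sigma|$. Linear functions lie in its kernel, and $h\cdot e_v\geq0$ if $h$ is the restriction of a convex function. For $P\in\calP$ we put
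$$\vol(P)=\tfrac12\,h_P\cdot h_P.$$
If $P\subseteq Q$ then $2\vol(Q)-2\vol(P)=(h_Q+h_P)\cdot(h_Q-h_P)\geq0$. The form is nonzero, so $\vol$ is not identically zero, and it follows by scaling that $\vol$ is positive on $\calP$. \emph{We always scale the weights of a two-dimensional $\Sigma$ so that $\vol(\Delta)=1/2$.}

The only facts that we need about Lorentzian fans are the following. Here $\Sigma^\tau$ is the star of $\Sigma$ at the cone $\tau$, taken modulo $\vspan\tau$.

\begin{theorem}[\cite{Ros23}; see also \cite{BL23}]\label{thm:Ross}
Let $\Sigma$ be a tropical fan that is a subfan of a complete projective simplicial fan. Then $\Sigma$ is Lorentzian if and only if $|\Sigma^\tau|\setminus\{0\}$ is connected for every cone $\tau$ of codimension at least two, and the intersection form of $\Sigma^\tau$ has exactly one positive eigenvalue for every cone $\tau$ of codimension two. In this case \eqref{eq:AF} holds for all polytopes whose support functions are linear on the cones of $\Sigma$.
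\end{theorem}

We call an arbitrary tropical fan Lorentzian if all of its subdivisions of this kind are Lorentzian. Note that irreducibility and local irreducibility are unaffected by subdivision.

\section{Ranks of polytopes}\label{sec:ranks}

Throughout this section $\Sigma$ is an irreducible two-dimensional tropical fan in $\R^n$. We prove the following analogue of the asymptotic Riemann--Roch formula.

\begin{theorem}\label{thm:rank}
Let $\rho$ be an invariant polymatroid on $\Z^n$ with $V(\rho)\subseteq|\Sigma|$ and $\rho(k\Delta)=O(k^2)$. Then there is an integer $\deg\rho\geq0$ such that, for all $P\in\calP$,
$$\lim_{k\to\infty}\frac{\rho(kP)}{k^2}=\deg\rho\cdot\vol(P).$$
\end{theorem}

We first show that the closure of a polytope is controlled by its support function on $V(\rho)$. Let $\Ball_R$ be the closed Euclidean ball of radius $R$ about the origin.

\begin{lemma}\label{lem:span}
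Let $\rho$ be any invariant polymatroid, and let $P,Q$ be nonempty polytopes with $h_Q(w)<h_P(w)$ for all nonzero $w\in V(\rho)$. There is an $R$ such that, for all $k\geq1$, every lattice point of $kQ$ is in the closure of the lattice points of $kP+\Ball_R$.
\end{lemma}
\begin{proof}
The set $K$ of unit vectors with $h_Q(w)\geq h_P(w)$ is compact and disjoint from $V(\rho)$. So there are a finite set $G\subseteq\Z^n$ and an $\eta>0$ such that, for every $w\in K$,
$$0\in\cl(G_w),\qquad\text{where }G_w=\{a\in G:\angbra{w,a}\leq-\eta\}.$$
Choose $R>0$ with $2R\eta>|a|^2$ for all $a\in G$. For $t\in[0,1]$ let $Q_t=(1-t)P+t\conv(P\cup Q)$, so that $h_{Q_t}=h_P+t\max(h_Q-h_P,0)$. For each of the finitely many lattice points $u$ of $kQ_1+\Ball_R$, let $t(u)$ be the least $t$ with $u\in kQ_t+\Ball_R$. It suffices to show that, if $t=t(u)>0$, then $u$ is in the closure of the points $u'$ with $t(u')<t$.

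For each $t'<t$ some unit vector strictly separates $u$ from $kQ_{t'}+\Ball_R$, and this vector must lie in $K$. Passing to a limit, we find $w\in K$ with $\angbra{w,u}=kh_{Q_t}(w)+R$. Hence $u=p+Rw$ for some $p\in kQ_t$. For $a\in G_w$ we have
$$|u+a-p|^2\leq R^2-2R\eta+|a|^2<R^2,$$
so $t(u+a)<t$. Since $u\in\cl(u+G_w)$, we are done.
\end{proof}

The following consequence will be used in Section~\ref{sec:circuits}.

\begin{coro}\label{coro:noray}
The variety of an invariant polymatroid is never a single ray $\R_{\geq0}w$ with $w\neq0$.
\end{coro}
\begin{proof}
Suppose it is, and pick $x\in\Z^n$ with $\angbra{w,x}>0$. Lemma~\ref{lem:span} with $P=\{x\}$ and $Q=\{0\}$ shows, after a translation, that $-kx\in\cl(\Ball_R\cap\Z^n)$ for all $k\geq1$. So the rank of $\{-x,\ldots,-kx\}$ is bounded. But $w\in V(\rho)$, so the chain rule shows that this rank is at least $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
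Let $P_1,\ldots,P_s\in\calP$ be lattice polytopes with vertex sets $A_1,\ldots,A_s$. Rounding the coefficients in a convex combination shows that there is a finite set $X$ with
$$\Big(\sum_it_iP_i\Big)\cap\Z^n\subseteq X+\sum_iA_i^{(t_i)}$$
for all positive integers $t_i$. The right side lies in a lattice translate of $\sum_i(t_i+c)P_i$ for a constant $c$. The polynomial of Lemma~\ref{lem:poly} has degree at most two by the growth hypothesis. So the limit $f(P)=\lim\rho(kP)/k^2$ exists for $P=\sum t_iP_i$, and it is the quadratic part of that polynomial.

For any $P\in\calP$, choose $N$ so that $NP$ is a lattice polytope. Then $kP$ lies between lattice translates of $(\lfloor k/N\rfloor\pm c)NP$, for a constant $c$, so $f(P)$ exists too. The function $f$ is monotone, translation invariant and homogeneous of degree two, and hence continuous. We view it as a function of $h_P$. For each complete projective simplicial fan, the first paragraph shows that $f$ is a quadratic form on the open cone of strictly convex functions. By continuity these forms are compatible with subdivision. So there is a real-valued symmetric bilinear form $\beta$ on PL functions with $f(P)=\frac12\beta(h_P,h_P)$. Linear functions lie in its kernel, and monotonicity gives
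\begin{equation}\label{eq:mono}
\beta(h,g)\geq0\quad\text{if $h$ is convex and $g\geq0$.}
\end{equation}
We now establish three claims.

Claim 1: \emph{If $g$ vanishes on $|\Sigma|$, then $g$ is in the kernel of $\beta$.} Suppose $h_Q\leq h_P$ on $|\Sigma|$, and let $P_0$ be a polytope with the origin in its interior. Lemma~\ref{lem:span}, applied to $P+\eps P_0$ and $Q$, gives $f(Q)\leq f(P+2\eps P_0)$. So $f(Q)\leq f(P)$. Thus $f(P)$ depends only on the restriction of $h_P$ to $|\Sigma|$, which proves the claim.

Claim 2: \emph{If $g,g'\geq0$ and the pointwise product $gg'$ is zero, then $\beta(g,g')\leq0$.} Choose $h$ strictly convex on a fan on whose cones $g$ and $g'$ are linear. For small $\eps>0$ the functions $h+\eps g$ and $h+\eps g'$ are strictly convex, with minimum $h$ and maximum $h+\eps g+\eps g'$. By Lemma~\ref{lem:union} and the submodularity of $\rho$,
$$f(h+\eps g+\eps g')+f(h)\leq f(h+\eps g)+f(h+\eps g').$$
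This says that $\eps^2\beta(g,g')\leq0$.

Claim 3: \emph{In the situation of Claim 2, $\beta(g,g')=0$.} First suppose that $g$ is supported in a convex polyhedral cone $\Omega$ on which $g'$ vanishes. Choose a convex PL function $h\geq g'$ that vanishes on $\Omega$. Then
$$0\leq\beta(h,g)=\beta(g',g)+\beta(h-g',g),$$
and both terms on the right are nonpositive by Claim 2. So both are zero.

In general, fix a PL function $H$ that is positive away from the origin, and let $g_\eps=\max(g-\eps H,0)$. On a fine enough fan, $g_\eps$ is a nonnegative combination of functions $e_v$ for which $g$ is positive on $\conv(\St(v))\setminus\{0\}$. So $\beta(g_\eps,g')=0$ by the first case. We have $0\leq g-g_\eps\leq\eps H$, and $g'$ is a difference of convex functions, so \eqref{eq:mono} shows that $\beta(g_\eps,g')\to\beta(g,g')$ as $\eps\to0$. This proves Claim 3.

Now take a fan $\Phi$ adapted to $\Sigma$ as in Section~\ref{sub:polyhedral}. By Claims 1 and 3, $\beta(e_v,e_{v'})=0$ unless $v$ and $v'$ lie in a common cone of $\Phi$ contained in $|\Sigma|$. Because linear functions are in the kernel, $\sum_{v'}\beta(e_v,e_{v'})v'=0$ for each $v$, where the sum includes $v'=v$. So the off-diagonal entries of $\beta$ define a balanced real weighting of a subdivision of $\Sigma$, and they determine the diagonal entries. Since $\Sigma$ is irreducible, $\beta$ is a multiple of the intersection form. Passing to common refinements shows that the multiple does not depend on $\Phi$, and we call it $\deg\rho$.

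Finally, $\deg\rho=2f(\Delta)$. This is a nonnegative integer because $\rho(k\Delta)$ is eventually an integer-valued polynomial of degree at most two.
\end{proof}

\section{Circuits in the generic fiber}\label{sec:circuits}

In this section and the next we work in the following situation.
\begin{itemize}
\item[$(*)$] $\Sigma$ is an irreducible two-dimensional tropical fan in $\R^n$, and $I\subseteq\B[\Z^n\times\Z^q]$ is a tropical ideal with $\pi(V(I))\subseteq|\Sigma|$ and $\dim V(I)\leq3$. There is an end $w$ of $V(I)$ over $\Sigma$ such that $-w$ is not an end.
\end{itemize}
Write $r=r_I$. For a finite $B\subseteq\Z^q$ and an arbitrary $W\subseteq\Z^q$, define an invariant polymatroid on $\Z^n$ by
$$\rho_{B\mid W}(A)=r(A\times B\mid\Z^n\times W).$$
By Theorem~\ref{thm:MR}(1) and (3), $\rho_{\{0\}\mid\emptyset}$ satisfies the hypotheses of Theorem~\ref{thm:rank}. Translating its dependencies and using subadditivity, we see that every $\rho_{B\mid W}$ does.

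\begin{definition}
The \emph{generic fiber} of $I$ is the invariant polymatroid $\ph$ on $\Z^q$ given by $\ph(B)=\deg\rho_{B\mid\emptyset}$. A finite set $B\subseteq\Z^q$ is \emph{skew over $W$} if $\ph(B\mid W)=\sum_{b\in B}\ph(b\mid W)$. It is a \emph{circuit over $W$} if it is not skew over $W$ but all of its proper subsets are.
\end{definition}

If $I$ comes from an irreducible algebraic variety then, up to a constant factor, $\ph(B)$ is the dimension of the span of the monomials in $B$ over the function field of the base. In general $\ph$ need not be a multiple of a matroid. This section is devoted to the following statement.

\begin{theorem}\label{thm:circuits}
Assume $(*)$. For every $m\geq2$ there are a finite set $W\subseteq\Z^q$ and a circuit over $W$ with exactly $m+1$ elements.
\end{theorem}

The first two lemmas transfer information from $I$ to $\ph$.

\begin{lemma}\label{lem:additive}
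For $B$ finite and $W$ arbitrary, $\deg\rho_{B\mid W}=\ph(B\mid W)$.
\end{lemma}
\begin{proof}
Let $A_k=k\Delta\cap\Z^n$. For finite $W_0\subseteq W$ we have $\rho_{B\mid W}(A_k)\leq r(A_k\times B\mid A_k\times W_0)$. This gives $\deg\rho_{B\mid W}\leq\ph(B\mid W)$.

For the other inequality, give $\N^n$ the graded lexicographic order $\prec$, in which the $A_k$ are initial segments. Put
$$m(u)=r\big(\{u\}\times B\;\big|\;(\{u'\in\N^n:u'\prec u\}\times B)\cup(\Z^n\times W)\big).$$
Then $\rho_{B\mid W}(A_k)=\sum_{u\in A_k}m(u)$, and $m(u+u'')\leq m(u)$ for $u''\in\N^n$. The function $m$ is bounded, and by Dickson's lemma each set $\{u:m(u)\leq j\}$ has finitely many minimal elements for the coordinatewise order. So there are finite sets $X\ni0$ and $W_0\subseteq W$ such that, at all of these minimal elements, $m(u)$ is unchanged when $\Z^n\times W$ is replaced by $(u+X)\times W_0$. By translation the same is true at every $u\in\N^n$. Therefore
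$$\rho_{B\mid W}(A_k)\geq r\big(A_k\times B\mid(A_k+X)\times W_0\big)\geq r\big(A_k\times(B\cup W_0)\big)-r\big((A_k+X)\times W_0\big).$$
The set $A_k+X$ lies in a translate of $A_{k+c}$ for a constant $c$. So $\deg\rho_{B\mid W}\geq\ph(B\cup W_0)-\ph(W_0)\geq\ph(B\mid W)$.
\end{proof}

\begin{lemma}\label{lem:fiber}
We have $\ph(\Ball_R)=O(R)$. A primitive vector $v\in\Z^q$ lies in $V(\ph)$ if and only if it is an end.
\end{lemma}
\begin{proof}
Let $B_l$ be the set of lattice points in the $l$-th dilate of the standard simplex of $\R^q$. By Lemma~\ref{lem:poly}, $r(A_k\times B_l)$ is a polynomial for large $k$ and $l$. Its total degree is at most three by Theorem~\ref{thm:MR}(1), and its degree in $k$ is at most two. So $\ph(B_l)$, which is twice the coefficient of $k^2$, is $O(l)$.

Now let $W=\{b\in\Z^q:\angbra{v,b}<0\}$ and $J=\init_{(0,v)}(I)\cap\B[\Z^n\times\{0\}]$. A finite set $A\subseteq\Z^n$ is dependent for $J$ exactly when some circuit of $r$ meets $A\times\{0\}$ and lies in $(A\times\{0\})\cup(\Z^n\times W)$. So $r_J=\rho_{\{0\}\mid W}$. By Lemma~\ref{lem:additive}, $v\in V(\ph)$ if and only if $\deg r_J>0$. By Theorem~\ref{thm:MR}, this happens if and only if $V(J)=\pi(\Star_{(0,v)}V(I))$ has dimension two, which says that $v$ is an end.
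\end{proof}

The hypothesis on the ends enters through the next lemma. The idea is that, if all dependencies had bounded size, then all Laurent expansions at the end $w$ would terminate.

\begin{lemma}\label{lem:unbounded}
There is no $M$ with the following property: whenever $\ph(a\mid W)=0$ for a point $a\in\Z^q$, there is a set $Y\subseteq W$ with $|Y|\leq M$ and $\ph(a\mid Y)=0$.
\end{lemma}
\begin{proof}
Suppose there is such an $M$. Let $H_t=\{b\in\Z^q:\angbra{w,b}\leq-t\}$. For fixed $B$, the integers $\ph(B\mid H_t)$ are bounded and nondecreasing in $t$. Their limit $\psi(B)$ is an invariant polymatroid. For finite $Y$ and large $t$ we have $\psi(a\mid Y)=\ph(a\mid Y\cup H_t)$. It follows that $V(\psi)\subseteq V(\ph)$, and that $\psi(0\mid H_1)=\ph(0\mid H_1)$. By Lemma~\ref{lem:fiber}, then, $w\in V(\psi)$ and $-w\notin V(\psi)$. We will show that $V(\psi)\subseteq\R w$, contradicting Corollary~\ref{coro:noray}.

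Let $x\in\Z^q$ satisfy $\angbra{w,x}=1$. For a finite set $E\subseteq w^\perp\cap\Z^q$ the chain rule gives
$$\ph(E+\{0,x,\ldots,kx\})\geq(k+1)\,\ph(E\mid H_1).$$
Since $\ph$ grows linearly, $\ph(E\mid H_1)$ is bounded independently of $E$. Fix an $E$ that maximizes it. Then $H_0\subseteq\cl_\ph(E\cup H_1)$. By translation and induction, for \emph{every} $x$ with $\angbra{w,x}=1$ and every $t\geq1$,
$$H_0\subseteq\cl_\ph\big((E-\N x)\cup H_t\big).$$

Fix $a\in H_0$. For each $t$ choose a set $Y_t\subseteq(E-\N x)\cup H_t$ of at most $M$ points with $\ph(a\mid Y_t)=0$. Only finitely many points of $E-\N x$ lie outside any given $H_t$. So, after listing the points of each $Y_t$ and passing to a subsequence, each entry of the list either is a fixed point of $E-\N x$ or has $w$-value tending to $-\infty$. Hence
\begin{equation}\label{eq:terminate}
\psi(a\mid E-\N x)=0.
\end{equation}

Finally, let $v\in\R^q\setminus\R w$. Then $\angbra{v,\cdot}$ is unbounded above on $w^\perp\cap\Z^q$. So we can choose $x$ with $\angbra{w,x}=1$ and $\angbra{v,x}\geq0$, and we can choose $a\in w^\perp\cap\Z^q$ with $\angbra{v,a}>\max_{b\in E}\angbra{v,b}$. Every point of $E-\N x$ then has smaller $v$-value than $a$, and \eqref{eq:terminate} shows that $v\notin V(\psi)$.
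\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuits}]
Let $p=\ph(\{0\})$. We claim that there are a point $a$ and finite sets $W_0,Y$, with $Y$ as large as we like, such that
\begin{equation}\label{eq:minimal}
\ph(a\mid W_0\cup Y)<\ph(a\mid W_0)=\ph(a\mid W_0\cup Y')\quad\text{for all }Y'\subsetneq Y.
\end{equation}
Indeed, suppose that all such $Y$ have at most $N$ elements. If $\ph(a\mid W)=0$, then starting from $W_0=\emptyset$ we can keep lowering $\ph(a\mid W_0)$ by adding at most $N$ points of $W$ at a time. It reaches zero after at most $p$ rounds. This contradicts Lemma~\ref{lem:unbounded} with $M=pN$.

Take $a,W_0,Y$ as in \eqref{eq:minimal} with $Y$ very large. Note that $a\notin Y$. For $B\subseteq Y$ put $g(B)=\ph(B\mid W_0\cup(Y\setminus B))$, an integer between $0$ and $p|B|$. By Ramsey's theorem there is a set $Y_1\subseteq Y$ of size $(p+1)m$ such that, for $B\subseteq Y_1$, the value $g(B)$ depends only on $|B|$. For $b\in B\subseteq Y_1$ with $|B|=j$, the number
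$$t_j=g(B)-g(B\setminus\{b\})=\ph\big(b\mid W_0\cup(Y\setminus B)\big)$$
then depends only on $j$. We have $0\leq t_1\leq t_2\leq\cdots\leq p$, so some value is repeated at least $m$ times. Let $j$ be the first index at which this value occurs, so that $t_j=\cdots=t_{j+m-1}$. There are two cases.

\begin{itemize}
\item Case 1: $j=1$. Choose $B\subseteq Y_1$ of size $m$ and let $W=W_0\cup(Y\setminus B)$. For $b\in B$ and $T\subseteq B\setminus\{b\}$ we have $\ph(b\mid W\cup T)=t_{m-|T|}=t_1$, so $B$ is skew over $W$. By \eqref{eq:minimal}, $T\cup\{a\}$ is skew over $W$ for every $T\subsetneq B$, while $B\cup\{a\}$ is not. So $B\cup\{a\}$ is a circuit over $W$.
\item Case 2: $j>1$. Choose $B\subseteq B'\subseteq Y_1$ with $|B|=m+1$ and $|B'|=j+m-1$, and let $W=W_0\cup(Y\setminus B')$. For $b\in B$ and $T\subseteq B\setminus\{b\}$ we have $\ph(b\mid W\cup T)=t_{j+m-1-|T|}$. This equals $t_j$ if $|T|<m$, and it equals $t_{j-1}<t_j$ if $|T|=m$. So $B$ is a circuit over $W$.\qedhere
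\end{itemize}
\end{proof}

\section{The sweeping inequality}\label{sec:sweep}

\begin{definition}
Let $g$ be a PL function on $|\Sigma|$. A \emph{sweep of $g$} is a sequence of polytopes $X_1\supseteq Y_1,\ \ldots,\ X_{m-1}\supseteq Y_{m-1},\ X_m$ in $\calP$ such that
$$h_{X_j}\geq\min(g,h_{Y_1},\ldots,h_{Y_{j-1}})\quad\text{on }|\Sigma|,\qquad j=1,\ldots,m.$$
Its \emph{cost} is $\sum_{j<m}(\vol X_j-\vol Y_j)+\vol X_m$. We let $\cost(g)$ be the infimum of the costs of all sweeps of $g$.
\end{definition}

\begin{theorem}[Sweeping inequality]\label{thm:sweep}
Assume $(*)$. Then $\cost(h_P)\geq\vol(P)$ for all $P\in\calP$.
\end{theorem}

On an algebraic surface this would be a count of linear conditions. Start with the functions whose poles are bounded by $h_P$. At step $j$ the surviving functions lie in the span of the monomials of $X_j$, and we require them to lie in the span of $Y_j$. Asymptotically this imposes at most $\vol X_j-\vol Y_j$ conditions. The count involves an intersection of many subspaces, whose dimension is not determined by the dimensions of their sums.

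Circuits repair this. If $b_0,\ldots,b_m$ is a circuit of vectors and $U_0,\ldots,U_m$ are subspaces of another vector space, then the kernel of $\bigoplus_iU_i\otimes b_i\to\sum_iU_i\otimes b_i$ is isomorphic to $\bigcap_iU_i$. The dimension of this kernel is a difference of ranks, so it makes sense for a tropical ideal.

Accordingly, fix $m\geq2$ and a circuit $\{b_0,\ldots,b_m\}$ over $W$, as provided by Theorem~\ref{thm:circuits}. Put
$$a_i=\ph(b_i\mid W),\qquad\gamma=\sum_ia_i-\ph(\{b_0,\ldots,b_m\}\mid W)>0.$$
Fix a nonprincipal ultrafilter on $\N$, and let $\lim_k$ denote the limit along it. For a tuple $\bA=(A_0,\ldots,A_m)$ of polytopes in $\calP$, define
$$R(\bA)=\lim_k\frac1{k^2}\,r\Big(\bigcup_ikA_i\times\{b_i\}\;\Big|\;\Z^n\times W\Big),\qquad\nu(\bA)=\sum_ia_i\vol(A_i)-R(\bA).$$
By Theorem~\ref{thm:rank} and Lemma~\ref{lem:additive},
\begin{equation}\label{eq:diagonal}
\nu(P,\ldots,P)=\gamma\vol(P).
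\end{equation}
We write $\bA[i\to X]$ for the tuple obtained by replacing $A_i$ with $X$. The next three lemmas show that $\nu/\gamma$ behaves like the dimension of an intersection.

\begin{lemma}\label{lem:cut}
If $A'\in\calP$ and $A'\subseteq A_i$, then
$$0\leq\nu(\bA)-\nu(\bA[i\to A'])\leq\gamma\,(\vol A_i-\vol A').$$
\end{lemma}
\begin{proof}
By the chain rule, $R(\bA)-R(\bA[i\to A'])$ is the limit of $k^{-2}$ times
\begin{equation}\label{eq:difference}
r\Big(kA_i\times\{b_i\}\;\Big|\;(kA'\times\{b_i\})\cup\bigcup_{j\neq i}(kA_j\times\{b_j\})\cup(\Z^n\times W)\Big).
\end{equation}
This is at most $\rho_{b_i\mid W}(kA_i\mid kA')$. It is at least $\rho_{b_i\mid W'}(kA_i\mid kA')$, where $W'=W\cup\{b_j:j\neq i\}$. The set $\{b_j:j\neq i\}$ is skew over $W$, so $\ph(b_i\mid W')=a_i-\gamma$. By Theorem~\ref{thm:rank} and Lemma~\ref{lem:additive}, the limit therefore lies between $(a_i-\gamma)(\vol A_i-\vol A')$ and $a_i(\vol A_i-\vol A')$.
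\end{proof}

\begin{lemma}\label{lem:transfer}
Let $A'\in\calP$ with $A'\subseteq A_i$, and let $j\neq i$. Suppose there is a $Y\in\calP$ containing $A'\cup A_j$ such that $X=Y\cup A_i$ is convex and $\vol X-\vol Y=\vol A_i-\vol A'$. Then $\nu(\bA[i\to A'])=\nu(\bA)$.
\end{lemma}
\begin{proof}
Let $W'=W\cup\{b_l:l\neq i,j\}$ and write $r'=r(\,\cdot\mid\Z^n\times W')$. The rank \eqref{eq:difference} is at least
\begin{align*}
r'\big(kA_i\times\{b_i\}\mid kY\times\{b_i,b_j\}\big)&=r'\big((kX\times\{b_i\})\cup(kY\times\{b_j\})\big)-r'\big(kY\times\{b_i,b_j\}\big)\\
&\geq\rho_{b_i\mid W'}(kX)+\rho_{b_j\mid W'\cup\{b_i\}}(kY)-\rho_{\{b_i,b_j\}\mid W'}(kY).
\end{align*}
Divide by $k^2$ and use Lemma~\ref{lem:additive} and the chain rule for $\ph$. The last line tends to $\ph(b_i\mid W')(\vol X-\vol Y)$. The set $\{b_l:l\neq j\}$ is skew over $W$, so $\ph(b_i\mid W')=a_i$. Thus $R(\bA)-R(\bA[i\to A'])\geq a_i(\vol A_i-\vol A')$, which says that $\nu(\bA)\leq\nu(\bA[i\to A'])$. The reverse inequality is part of Lemma~\ref{lem:cut}.
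\end{proof}

\begin{lemma}\label{lem:copy}
If $X\in\calP$ satisfies $h_X\geq\min_{j\neq i}h_{A_j}$ on $|\Sigma|$, then $\nu(\bA[i\to X])\geq\nu(\bA)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cut}, enlarging $X$ slightly changes $\nu(\bA[i\to X])$ only slightly. So we may assume that the inequality in the hypothesis is strict away from the origin. Then the unit sphere is covered by the complement of $|\Sigma|$ and the open sets $\{h_{A_j}<h_X\}$ for $j\neq i$. Choose a complete projective simplicial fan $\Phi$ on whose cones $h_X$ is linear, so fine that each $\St(v)\setminus\{0\}$ lies in one of these open sets. Let $G$ be strictly convex on $\Phi$ and positive away from the origin. For $t>0$ let $X_t$ be the polytope with support function $h_X+tG$.

For large $T$ we have $X_T\supseteq A_i$, so $\nu(\bA[i\to X_T])\geq\nu(\bA)$. As $t\to0$ we have $\nu(\bA[i\to X_t])\to\nu(\bA[i\to X])$ by Lemma~\ref{lem:cut}. So it is enough to show that $\nu(\bA[i\to X_t])$ does not depend on $t\in(0,T]$.

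Strict convexity is an open condition. We can therefore pass from $h_X+TG$ to $h_X+tG$ in finitely many steps of the form $D\to D'=D-\delta e_v$, where $\delta>0$ and both $D$ and $D'$ are strictly convex and at least $h_X$. Let $A\supseteq A'$ be the polytopes of $D$ and $D'$. We show that $\nu(\bA[i\to A])=\nu(\bA[i\to A'])$.

If $\St(v)\setminus\{0\}$ misses $|\Sigma|$, then $\vol A=\vol A'$ and Lemma~\ref{lem:cut} applies. Otherwise there is a $j\neq i$ with $h_{A_j}\leq D'$ on $\St(v)$. Let $Y=\conv(A'\cup A_j)$. Then $h_Y=D'$ on $\St(v)$, and $h_Y\geq D'=D$ elsewhere. So
$$\min(h_Y,D)=D'\quad\text{and}\quad\max(h_Y,D)=h_Y+\delta e_v.$$
By Lemma~\ref{lem:union}, $Y\cup A$ is convex. The product of a function with $e_v$ depends only on its values on $\St(v)$, so
$$\vol(Y\cup A)-\vol Y=\delta\,D'\cdot e_v+\tfrac12\delta^2\,e_v\cdot e_v=\vol A-\vol A'.$$
Now Lemma~\ref{lem:transfer} applies.
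\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sweep}]
Consider a sweep of $h_P$. By inserting a step with $X_1=Y_1=P$ we may assume that $m\geq2$. Choose a circuit with $m+1$ elements and start with the tuple $(P,\ldots,P)$.

For $j=1,\ldots,m-1$ in turn, replace the $j$-th entry by $X_j$ and then by $Y_j$. At that stage the earlier entries are $P,Y_1,\ldots,Y_{j-1}$. So the first replacement does not decrease $\nu$, by Lemma~\ref{lem:copy}, and the second decreases it by at most $\gamma(\vol X_j-\vol Y_j)$, by Lemma~\ref{lem:cut}. Finally, replace the last entry by $X_m$, and then replace each of the other entries by $X_m$. By Lemma~\ref{lem:copy} this does not decrease $\nu$. Applying \eqref{eq:diagonal} to the first and last tuples gives
$$\gamma\vol(P)\leq\gamma\sum_{j<m}(\vol X_j-\vol Y_j)+\gamma\vol(X_m),$$
and we divide by $\gamma>0$.
\end{proof}

\section{The Hodge index theorem}\label{sec:hodge}

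What remains is polyhedral geometry. The results of the introduction will follow from Theorem~\ref{thm:sweep} and the next statement.

\begin{theorem}\label{thm:hodge}
Let $\Sigma$ be a locally irreducible two-dimensional tropical fan such that $\cost(h_P)\geq\vol(P)$ for all $P\in\calP$. Then the intersection form of $\Sigma$ has exactly one positive eigenvalue.
\end{theorem}

We will use three properties of $\cost$ that are immediate from its definition. It is monotone in $g$. If $h_X\geq g$ on $|\Sigma|$, then $\cost(g)\leq\vol X$. If in addition $Y\subseteq X$, then
\begin{equation}\label{eq:firststep}
\cost(g)\leq\vol X-\vol Y+\cost(\min(g,h_Y)).
\end{equation}
Our plan is to show that lowering a function $D$ at a ray $v$ costs at most the positive part of $D\cdot e_v$ per unit, as it would for the space of sections of a divisor on an algebraic surface.

Call a ray $v$ of a subdivision of $\Sigma$ \emph{isolated} if $\conv(\St(v))$ contains no line and meets $|\Sigma|$ only in $\St(v)$. By local irreducibility, $v$ and its neighbors $v_1,\ldots,v_k$ satisfy exactly one linear relation up to scale, namely $\sum_ic_{vv_i}v_i=s_vv$. In particular $k\geq2$.

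\begin{lemma}\label{lem:isolated}
Every subdivision of $\Sigma$ has a further subdivision in which all rays are isolated.
\end{lemma}
\begin{proof}
For a large $N$, insert the rays through $Nv+v'$ and $v+Nv'$ into each cone with rays $v,v'$. The star of a new ray is a convex subcone of an old cone, so the new rays are isolated.

Let $v$ be an old ray with old neighbors $v_i$, and put $u_i=Nv+v_i$. For large $N$ the cone generated by $v$ and the $u_i$ is close to the ray $v$. So it contains no line, and apart from the origin it meets only those old cones that contain $v$. Also, $\sum_ic_{vv_i}u_i=s'v$ with $s'>0$. Suppose that a point $z=\lambda v+\sum_i\lambda_iu_i$, with $\lambda,\lambda_i\geq0$, lies in the old cone spanned by $v$ and $v_1$. Then $z\equiv\alpha u_1$ modulo $v$ for some $\alpha\geq0$. By the uniqueness of the relation, $(\lambda_1-\alpha,\lambda_2,\ldots,\lambda_k)=t(c_{vv_1},\ldots,c_{vv_k})$, and $t\geq0$ because $\lambda_2\geq0$. So $z=(\lambda+ts')v+\alpha u_1$ lies in the new $\St(v)$.
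\end{proof}

\begin{lemma}\label{lem:local}
Let $v$ be an isolated ray of a subdivision of $\Sigma$, and let $g$ be a PL function on $|\Sigma|$. Let $D\geq g$ be a function on $\St(v)$ that is linear on each cone, and let $\delta>0$. Suppose that $D\cdot e_v\geq0$ and $(D-\delta e_v)\cdot e_v\geq0$. Let $g'$ equal $\min(g,D-\delta e_v)$ on $\St(v)$ and $g$ elsewhere. Then
$$\cost(g)\leq\cost(g')+\delta\,D\cdot e_v-\tfrac12\delta^2\,e_v\cdot e_v.$$
\end{lemma}
\begin{proof}
For each neighbor $v_i$ of $v$, the function $D-(D\cdot e_v/c_{vv_i})e_{v_i}$ has product zero with $e_v$. It therefore respects the only relation among $v,v_1,\ldots,v_k$, and so it is the restriction to $\St(v)$ of a linear function $\ell_i$. The convex function $h=\max_i\ell_i$ equals $D$ on $\St(v)$. In the same way, there is a convex PL function $h'$ that equals $D-\delta e_v$ on $\St(v)$.

Let $H\geq0$ be a convex PL function whose zero set is $\conv(\St(v))$. For large $T$, let $Y$ be the polytope with $h_Y=h'+TH$, and let $X\supseteq Y$ be the polytope with $h_X=\max(h,h_Y)$. Both are full-dimensional because the zero set of $H$ contains no line. On the closure of $|\Sigma|\setminus\St(v)$, the function $H$ vanishes only on rays $v_i$, and there $h'=h\geq g$. So, for large $T$, we have $h_Y\geq\max(h,g)$ on this closure. Hence, on $|\Sigma|$,
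$$h_X=h_Y+\delta e_v\geq g\quad\text{and}\quad\min(g,h_Y)=g'.$$
Since $h_X=D$ on $\St(v)$, we get $\vol X-\vol Y=\delta\,D\cdot e_v-\frac12\delta^2\,e_v\cdot e_v$. Now apply \eqref{eq:firststep}.
\end{proof}

For the next two lemmas fix a subdivision $\Sigma'$ of $\Sigma$ in which all rays are isolated. By a \emph{divisor} we mean a PL function that is linear on the cones of $\Sigma'$.

\begin{lemma}\label{lem:edge}
Let $g$ be a PL function and let $D$ be a divisor with $g(v)<D(v)$ at all rays $v$ of $\Sigma'$. Then $\cost(g)\leq\cost(D)$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a cone of $\Sigma'$ with rays $v,v'$, and let $\ell$ be a linear function that is positive on $\sigma\setminus\{0\}$. For $t\geq0$ let $g_t$ equal $\min(g,D+t\ell)$ on $\sigma$ and $g$ elsewhere. This is continuous, and $g_T=g$ for large $T$. It suffices to show that $\cost(g_T)\leq\cost(g_0)$, for we can then treat the cones one at a time and use monotonicity.

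Subdivide $\sigma$ by one new ray $u$. This ray is isolated, with $\St(u)=\sigma$ and $e_u\cdot e_u=-s_u<0$. Since $g<D$ near $v$ and $v'$, there is a $\kappa>0$ such that $g<D$ at all points of $\sigma$ where $e_u<\kappa\ell$.

Apply Lemma~\ref{lem:local} at $u$ to $g_t$ and to the linear function $D+t\ell$, whose product with $e_u$ is zero. If $\kappa\delta\leq t$, the resulting function $g'$ is at most $g_{t-\kappa\delta}$. This is clear where $e_u\geq\kappa\ell$, and on the rest of $\sigma$ we have $g_{t-\kappa\delta}=g$. So
$$\cost(g_t)\leq\cost(g_{t-\kappa\delta})+\tfrac12s_u\delta^2.$$
Using this $N$ times with $\delta=T/(\kappa N)$ gives $\cost(g_T)\leq\cost(g_0)+O(1/N)$.
\end{proof}

Let $\one=\sum_ve_v$, and for a divisor $D$ put $\ucost(D)=\inf_{\eta>0}\cost(D+\eta\one)\geq\cost(D)$. For a real number $x$ we write $x^+=\max(x,0)$.

\begin{lemma}\label{lem:integral}
If $D$ and $E\geq0$ are divisors, then
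$$\ucost(D)\leq\ucost(D-E)+\int_0^1\sum_vE(v)\,\big((D-tE)\cdot e_v\big)^+\,dt.$$
\end{lemma}
\begin{proof}
Let $K=\max_v|s_v|$. Fix a ray $v$, a neighbor $v'$, and $\delta,\eta>0$, and put $g=D+\eta\one$. Add a nonnegative multiple of $e_{v'}$ to $g$ to get a divisor $\widetilde D$ with $\widetilde D\cdot e_v=\max(g\cdot e_v,K\delta)$. Then Lemma~\ref{lem:local} applies to $g$ and $\widetilde D$. The resulting function $g'$ agrees with $g-\delta e_v$ at all rays, so Lemma~\ref{lem:edge} gives $\cost(g')\leq\cost(D-\delta e_v+2\eta\one)$. Letting $\eta\to0$, we find
$$\ucost(D)\leq\ucost(D-\delta e_v)+\delta\,(D\cdot e_v)^++2K\delta^2.$$
Now pass from $D$ to $D-E$ in $N$ rounds, lowering each ray $v$ by $E(v)/N$ in every round. As $N\to\infty$, the quadratic terms sum to $O(1/N)$ and the linear terms converge to the integral.
\end{proof}

The proof of Theorem~\ref{thm:hodge} follows the classical fact that two nef and big divisors on an irreducible surface must meet. We obtain the two divisors from the nodal domains of an eigenvector, as in Courant's theorem.

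\begin{proof}[Proof of Theorem~\ref{thm:hodge}]
The matrix $(e_v\cdot e_{v'})$ has nonnegative off-diagonal entries, and its graph is connected because $\Sigma$ is irreducible. By the Perron--Frobenius theorem its largest eigenvalue is simple and has a positive eigenvector. The linear functions give a kernel of dimension at least two, so the largest eigenvalue is positive.

Suppose there is a second positive eigenvalue. A corresponding eigenvector $D$ takes both signs, and $D\cdot e_v$ has the sign of $D(v)$ whenever $D(v)\neq0$. Perturbing the nonzero values of $D$, we may assume that $D$ is rational and still has these two properties.

Let $D_+=\max(D,0)$ and $D_-=\max(-D,0)$, as functions on $|\Sigma|$. Choose $P\in\calP$ with $h_P\geq D_+$. By Lemma~\ref{lem:isolated} we can choose $\Sigma'$ so that $h_P$, $D_+$ and $D_-$ are divisors. At a ray with $D_+(v)=0$ we have $D_+\cdot e_v\geq0$ by \eqref{eq:form}. At a ray with $D_+(v)>0$ we have $D_+=D$ on $\St(v)$, so $D_+\cdot e_v$ is positive if $v$ is a ray of $\Sigma$ and zero otherwise. The same reasoning applies to $D_-$. Thus
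$$D_\pm\cdot e_v\geq0\text{ for all }v,\qquad D_+\cdot D_+=\sum_vD_+(v)\,(D_+\cdot e_v)>0.$$
We reach a contradiction through two claims.

Claim 1: $\ucost(D_+)>0$. Apply Lemma~\ref{lem:integral} to $h_P$ and $E=h_P-D_+$. All the numbers $(h_P-tE)\cdot e_v$ are nonnegative, so the integral is $\int_0^1(h_P-tE)\cdot E\,dt=\vol(P)-\frac12D_+\cdot D_+$. By hypothesis $\ucost(h_P)\geq\vol(P)$. Hence $\ucost(D_+)\geq\frac12D_+\cdot D_+>0$.

Claim 2: $\ucost(D_+)=0$. Call a set $U$ of rays \emph{good} if, for every $T>0$, there is a divisor $D'\leq D_+$ with $\ucost(D')\geq\ucost(D_+)$ and $D'(v)\leq-T$ for all $v\in U$.

The nonempty set $\{v:D_-(v)>0\}$ is good. Indeed, for such $v$ the divisor $D_+$ vanishes on $\St(v)$, so $(D_+-tD_-)\cdot e_v\leq0$ for all $t\geq0$. Lemma~\ref{lem:integral} then gives $\ucost(D_+)\leq\ucost(D_+-tD_-)$.

Next, let $U$ be good and let $v\notin U$ have a neighbor $v'\in U$. Given $T$, choose $D'$ for $U$ with a much larger bound $T'$. If $D'(v)>-T$, lower its value at $v$ to $-T$. Throughout this process the product with $e_v$ is at most
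$$-c_{vv'}T'+\sum_{v''}c_{vv''}D_+(v'')+|s_v|\,(T+D_+(v)),$$
which is negative for large $T'$. By Lemma~\ref{lem:integral}, $\ucost$ does not decrease. So $U\cup\{v\}$ is good.

By connectedness the set of all rays is good, and hence $\ucost(D_+)\leq\ucost(0)$. If $h_X\geq\one$, then $\cost(\eta\one)\leq\eta^2\vol X$, so $\ucost(0)=0$. This proves Claim 2 and the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
We may assume that $\Sigma$ has been subdivided as in Theorem~\ref{thm:Ross}. The connectedness condition there follows from local irreducibility. So fix a cone $\tau$ of codimension two and put $L=\vspan\tau$. The fan $\Sigma^\tau$ is locally irreducible. By Theorems~\ref{thm:sweep} and~\ref{thm:hodge}, it suffices to find a tropical ideal that satisfies $(*)$ over $\Sigma^\tau$.

Fix a fan structure on $V$, and let $V^h$ be the union of the cones $\theta$ with $\dim\pi(\theta)=d$. Choose a point $p$ in the relative interior of $\tau$, so general that each $\pi(\theta)$ either misses $p$ or contains a neighborhood of $p$ in $L$.

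The set $\pi(\Star_{(0,w)}V)$ is the union of the $\pi(\theta)$ over the cones $\theta$ containing $(0,w)$. It is a $d$-dimensional subset of $|\Sigma|$, and it is the variety of a tropical ideal. By Theorem~\ref{thm:MR}(4) and the irreducibility of $\Sigma$, its $d$-dimensional part is all of $|\Sigma|$. So some cone of $V^h$ contains both $(0,w)$ and a point $(p,y)$, and therefore $(p,y+tw)\in V^h$ for all $t\geq0$. Because $-w$ is not an end, $(p,y+tw)\notin V^h$ for $t\ll0$. The intersection of this line with $V^h$ is a finite union of closed intervals. Let $z$ be the endpoint of its unbounded component. Then, for small $t>0$,
\begin{equation}\label{eq:onesided}
z+(0,tw)\in V^h\quad\text{and}\quad z-(0,tw)\notin V^h.
\end{equation}

Let $\theta_0$ be the smallest cone containing $z$. By the choice of $p$, there is a rational subspace $\widetilde L\subseteq\vspan\theta_0$ that $\pi$ maps isomorphically onto $L$. The set $V'=\Star_z(V)/\widetilde L$ has dimension at most three, and it is the variety of a tropical ideal over $\B$ on the lattice $\widetilde L^\perp\cap\Z^{n+q}$. This lattice contains $L^\perp\cap\Z^n$ as a direct summand. The corresponding projection has kernel $\R^q$ and maps $V'$ into $|\Sigma^\tau|$.

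The cones of $V'$ come from the cones $\theta$ of $V$ that contain $z$, and such a cone has a two-dimensional projection exactly when $\dim\pi(\theta)=d$. So \eqref{eq:onesided} says that $w$ spans an end of $V'$ over $\Sigma^\tau$ and that $-w$ does not. This is $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product} and Corollary~\ref{coro:square}]
There is nothing to prove if $\dim\Sigma\leq1$. By hypothesis, $F$ has a maximal cone whose span $E$ is not contained in $|F|$. The maximal cones of $F$ that lie in $E$ then do not cover $E$, so one of them has a facet $\eta$ that lies in no other. Thus the one-dimensional fan $F^\eta$ has a ray $w$ for which $-w$ is not a ray. By Theorem~\ref{thm:MR}, $|\Sigma|\times|F^\eta|$ is the variety of a tropical ideal. Its ends over $\Sigma$ are the rays of $F^\eta$, so Theorem~\ref{thm:family} applies.

For the corollary, take $F=\Sigma$. This is allowed unless $|\Sigma|$ is a union of linear subspaces. In that case $|\Sigma|$ is a single linear subspace, by irreducibility, and its product with a tropical line is the tropicalization of an algebraic variety. So Theorem~\ref{thm:product} applies in this case as well.
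\end{proof}

\begin{example}\label{ex:BH}
We recall the construction of Babaee and Huh \cite[Section 5]{BH17}. Let $\eps_1,\ldots,\eps_4$ be the standard basis of $\R^4$ and let $f_1,\ldots,f_4$ be the rows of
$$M=\begin{pmatrix}0&1&1&1\\1&0&-1&1\\1&1&0&-1\\1&-1&1&0\end{pmatrix}.$$
We have $MM^{T}=3\,\mathrm{Id}$, and no $2\times2$ minor of $M$ vanishes. For each entry $M_{ji}=1$ take the cone spanned by $\eps_i$ and $f_j$. For each of the three entries $M_{ji}=-1$ take the three cones spanned by consecutive terms of the sequence $f_j,-\eps_i,-f_j,\eps_i$. The condition on the minors ensures that these cones form a fan $\Sigma$.

The relations $\sum_iM_{ji}\eps_i=f_j$ and $\sum_jM_{ji}f_j=3\eps_i$ show that $\Sigma$ is balanced with all $c_{vv'}$ equal. The graph of $\Sigma$ is connected, and each ray satisfies only one linear relation with its neighbors, so $\Sigma$ is locally irreducible. The three functions $e_{-\eps_i}+e_{-f_j}$ with $M_{ji}=-1$ are pairwise orthogonal and have positive squares. So $\Sigma$ is not Lorentzian.

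By Theorem~\ref{thm:product}, the product of $\Sigma$ with the tropical line is a balanced threefold in $\R^6$ whose support is not the variety of any tropical ideal. The same holds for $\Sigma\times\Sigma$, and for any polyhedral complex that has one of these fans as a star.\exEnd
\end{example}

\begin{remark}\label{rmk:limits}
Some irreducibility hypothesis is needed in Theorem~\ref{thm:product}. The union of two complementary planes in $\R^4$ is not Lorentzian, and its product with a tropical line is the tropicalization of a reducible variety. We do not know whether, for surfaces, irreducibility is enough in place of local irreducibility.

The hypothesis on $F$ is of a different nature. If $|\Sigma|$ is the variety of a tropical ideal, then so is $|\Sigma|\times\R$. Allowing $F$ to be a linear space would therefore amount to proving the Hodge index theorem for all locally irreducible varieties of tropical ideals. Our method does not reach this case, because the generic fiber then need not have any circuits. Theorem~\ref{thm:family} shows that a counterexample would have to be very far from algebraic: for no choice of weights could it be multiplied by a tropical line, or by itself, among varieties of tropical ideals.
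\end{remark}

\end{document}
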